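# A pathwise proof that the one-step estimator of a delay is efficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kutoyants showed that one Fisher-scoring step, started from the minimum distance estimator, gives an asymptotically efficient estimator of the delay in a stochastic differential equation with small noise. We give a short proof for the same estimator under weaker hypotheses. It rests on one exact identity for the estimation error, and it differentiates nothing with respect to the delay or the noise level.

## 1. The theorem and its background

Fix $0<\alpha<\beta<T$ and put $J=[\alpha,\beta]$. We observe

$$
X_t=x_0+\int_0^tS(X_{s-\theta})\,ds+\varepsilon W_t\quad(0\le t\le T),\qquad X_t=x_0\quad(t\le0). \tag{1}
$$

Here $W$ is a Wiener process, $S$ and $x_0$ are known, the delay $\theta\in J$ is unknown, and $\varepsilon\to0$.

For each continuous path $W$, equation (1) is solved uniquely by integrating over successive intervals of length $\theta$. We use the same $W$ for all $\theta$ and $\varepsilon$. Write $x^\theta$ for the solution with $\varepsilon=0$.

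### The estimator

Let $\|\cdot\|$ be the norm of $L^2[\alpha,T]$. The *minimum distance estimator* $\bar\theta_\varepsilon$ is any measurable minimiser of $\|X-x^\eta\|$ over $\eta\in J$. Put

$$
H_\eta(t)=S'(x^\eta_{t-\eta})\,S(x^\eta_{t-2\eta}),\qquad I(\eta)=\int_\eta^TH_\eta(t)^2\,dt .
$$

By the chain rule, $H_\eta(t)=\frac{d}{dt}S(x^\eta_{t-\eta})$ for $t>\eta$. For $f\in C[0,T]$, define $\int_\eta^TH_\eta\,df$ by integration by parts:

$$
\Lambda_\eta f=H_\eta(T)f(T)-H_\eta(\eta)f(\eta)-\int_\eta^TH_\eta'(t)f(t)\,dt .
$$

The *one-step MLE* of [1] is $\theta^\star_\varepsilon=\Phi(\bar\theta_\varepsilon)$, where

$$
\Phi(\eta)=\eta+\frac1{I(\eta)}\left[\int_\eta^TH_\eta(t)S(X_{t-\eta})\,dt-\Lambda_\eta X\right]. \tag{2}
$$

In [1], $\Lambda_\eta X$ is denoted $\Psi(\eta)$.

### Previously known results

The likelihood of (1) is not differentiable in $\theta$. Nevertheless, the maximum likelihood estimator is asymptotically normal and efficient. This is due to Kutoyants [2] for linear $S$ and to Apoyan for nonlinear $S$; see [1, 3].

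The main theorem of [1] gives the same conclusion for the one-step estimator. Theorem numbers refer to the arXiv version.

> **Theorem (Kutoyants [1, Theorem 2]).** Suppose that $S$ is positive, has four continuous bounded derivatives, and satisfies $S'(x_*)\ne0$ for some $x_*\in(x_0,x^\theta_{T-\beta})$. Then $\theta^\star_\varepsilon$ is consistent, and
> $$\varepsilon^{-1}(\theta^\star_\varepsilon-\theta)\Longrightarrow\mathcal N(0,I(\theta)^{-1}).$$
> Moreover, $\theta^\star_\varepsilon$ is asymptotically efficient: for every $\theta_0\in(\alpha,\beta)$,
> $$\lim_{\nu\to0}\,\lim_{\varepsilon\to0}\,\sup_{|\theta-\theta_0|\le\nu}\varepsilon^{-2}\,\mathbf E_\theta(\theta^\star_\varepsilon-\theta)^2=I(\theta_0)^{-1}. \tag{3}$$

I know of no proof other than the one in [1]. That proof first develops the limit theory of $\bar\theta_\varepsilon$, using the derivatives $\partial_\theta x^\theta$ and $\partial_\varepsilon X$, tail bounds and uniform integrability. It then expands each term of (2) around the true delay. This involves $\partial_\theta H$, $\partial_t\partial_\theta H$, Brownian increments at random times, and cancellations among the resulting terms.

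### What is new

We assume only the following.

* **(A)** $S$ is Lipschitz and differentiable, and $S'$ is locally Lipschitz.
* **(B)** The function $u\mapsto S(x_0+uS(x_0))$ is not constant on $[0,T-\beta]$.

Kutoyants's hypotheses clearly imply (A). They also imply (B). Indeed, if (B) fails, then the line $x_0+tS(x_0)$ solves the noiseless equation on $[0,T-\beta]$ for every $\theta$. So $S$ is constant on $[x_0,x^\theta_{T-\beta}]$, and no $x_*$ exists.

**Theorem 1.** *Assume (A) and (B). Then $I$ is continuous and positive on $J$. Put*

$$
\xi(\theta)=-\frac{\Lambda_\theta W}{I(\theta)}=-\frac1{I(\theta)}\int_\theta^TH_\theta(t)\,dW_t\ \sim\ \mathcal N(0,I(\theta)^{-1}).
$$

*There are random variables $R_\varepsilon$, tending to $0$ for every path and in every $L^p$ with $p<\infty$, such that*

$$
\left|\frac{\theta^\star_\varepsilon-\theta}{\varepsilon}-\xi(\theta)\right|\le R_\varepsilon\qquad\text{for all }\theta\in J .
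$$

This contains Kutoyants's theorem. Consistency and asymptotic normality are immediate. The case $p=2$ gives $\varepsilon^{-2}\mathbf E_\theta(\theta^\star_\varepsilon-\theta)^2\to I(\theta)^{-1}$ uniformly on $J$, and (3) follows from the continuity of $I$. Theorem 1 also covers the linear drift $S(x)=-\lambda x$ with $\lambda x_0\ne0$, which is not positive.

Two observations shorten the proof.

1. Near its start, every noiseless trajectory is a fixed line plus a translate of one fixed function. This bounds the error of $\bar\theta_\varepsilon$ path by path, so its limit theory is not needed.
2. Splitting the integral in (1) at the trial delay gives the error of the scoring step exactly. This replaces all the expansions.

The one-step method goes back to Fisher and Le Cam. The definition of the score by integration by parts is taken from [1]. The pathwise use of Gronwall's inequality and the triangle inequality for minimum distance estimators are standard [1, 3].

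Section 2 is the complete proof. Sections 3 and 4 are complements and are not used in it.

## 2. Proof of Theorem 1

Let $\varepsilon\le1$ and $M=\max_{t\le T}|W_t|$. All moments of $M$ are finite. Constants $C$ depend only on $S,x_0,\alpha,\beta,T$. Until the last lines of Step 4, we work with one fixed continuous path $W$.

### Step 1. Gronwall's inequality

Let $L$ be a Lipschitz constant of $S$. The velocity $v(t)=S(x^\eta_{t-\eta})$ of $x^\eta$ satisfies $|v(t)|\le|S(x_0)|+L\int_0^t|v|$. By Gronwall's inequality, $x^\eta$ is Lipschitz with constant $K=|S(x_0)|e^{LT}$.

Subtract the equations for $X$ and $x^\eta$. Since the two paths agree at negative times,

$$
|X_t-x^\eta_t|\le\varepsilon M+LKT|\eta-\theta|+L\int_0^t|X_s-x^\eta_s|\,ds .
$$

Gronwall's inequality and the Lipschitz bound on $x^\eta$ now give

$$
|X_s-x^\eta_t|\le C\big(\varepsilon M+|\eta-\theta|+|s-t|\big)\qquad(s,t\le T). \tag{4}
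$$

With $\varepsilon=0$, this shows that the bounded function $x^\eta_t$ is jointly Lipschitz in $(t,\eta)$. By (A), $H_\eta(t)$ is also bounded and jointly Lipschitz. Hence $I$ is continuous, $H'_\eta$ exists almost everywhere, and

$$
|\Lambda_\eta f|\le C\|f\|_\infty\ \text{ for continuous }f,\qquad
\Lambda_\eta f=\int_\eta^TH_\eta f'\,dt\ \text{ for Lipschitz }f. \tag{5}
$$

The second formula shows that $\eta\mapsto\Lambda_\eta f$ is continuous when $f$ is Lipschitz. By the first formula and uniform approximation, it is continuous for every continuous $f$.

### Step 2. The information and the preliminary estimator

Put

$$
\ell_u=x_0+S(x_0)\max(u,0),\qquad g(u)=S(\ell_u)-S(x_0),\qquad G(u)=\int_0^ug(s)\,ds .
$$

Both $g$ and $G$ vanish for $u\le0$. By (B) and continuity, $r=\inf\{u:g(u)\neq0\}$ lies in $[0,T-\beta)$. Let $q=\min(r+\alpha,\,T-\beta)$. Since $q>r$, neither $g$ nor $G$ vanishes identically on $[0,q]$.

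For $t\le q$ we have $t-\theta\le r$, so $S(\ell_{t-\theta})=S(x_0)$. Thus $\ell$ solves the noiseless equation up to time $q$, and $x^\theta=\ell$ there. Integrating the equation once more gives

$$
x^\theta_t=\ell_t+G(t-\theta)\qquad(0\le t\le\theta+q,\ \ \theta\in J). \tag{6}
$$

Note that $\theta+q\le T$. Also $H_\theta(\theta+u)=g'(u)$ for $0<u<q$, so

$$
I(\theta)\ge\int_0^qg'(u)^2\,du>0\qquad(\theta\in J). \tag{7}
$$

Next, let $\theta$ and $\theta+h$ belong to $J$, with $h>0$. Put $n=\lceil q/h\rceil$, so that $nh\le q+h\le T$. For $u\le q$ we have $G(u-nh)=0$, and therefore

$$
G(u)=\sum_{k=0}^{n-1}\big[G(u-kh)-G(u-kh-h)\big].
$$

Let $\|\cdot\|_*$ be the norm of $L^2(-\infty,q]$. Translation to the right does not increase this norm. Using (6) on $[\theta,\theta+q]\subset[\alpha,T]$, we get

$$
0<\|G\|_*\le n\,\|G-G(\cdot-h)\|_*\le\frac Th\,\|x^\theta-x^{\theta+h}\| .
$$

So $|\eta-\theta|\le C\|x^\eta-x^\theta\|$ for all $\eta,\theta\in J$. The triangle inequality, the minimality of $\bar\theta_\varepsilon$ and (4) yield

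$$
|\bar\theta_\varepsilon-\theta|\le C\|x^{\bar\theta_\varepsilon}-x^\theta\|\le2C\|X-x^\theta\|\le C_1\varepsilon M, \tag{8}
$$

for a constant $C_1$.

### Step 3. The exact error of a scoring step

Let $\eta\in J$ be arbitrary. The drift term of (1) equals $\int_{-\theta}^{t-\theta}S(X_s)\,ds$. Split this integral at $t-\eta$:

$$
X_t=\Big[x_0+\int_{-\theta}^{t-\eta}S(X_s)\,ds\Big]+(\eta-\theta)\,S(x^\eta_{t-\eta})+\rho(t)+\varepsilon W_t,
$$

where

$$
\rho(t)=\int_{t-\eta}^{t-\theta}\big[S(X_s)-S(x^\eta_{t-\eta})\big]\,ds .
$$

The last integral is over an interval of length $|\eta-\theta|$. So (4) gives

$$
\|\rho\|_\infty\le C\,|\eta-\theta|\,\big(\varepsilon M+|\eta-\theta|\big). \tag{9}
$$

For $t>\eta$, the first two terms in the decomposition of $X_t$ have time derivatives $S(X_{t-\eta})$ and $(\eta-\theta)H_\eta(t)$. Apply $\Lambda_\eta$ and use (5):

$$
\Lambda_\eta X=\int_\eta^TH_\eta(t)S(X_{t-\eta})\,dt+(\eta-\theta)I(\eta)+\Lambda_\eta\rho+\varepsilon\Lambda_\eta W .
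$$

Substituting in (2) gives

$$
\boxed{\ \Phi(\eta)-\theta=\varepsilon\,\xi(\eta)-\frac{\Lambda_\eta\rho}{I(\eta)}\ } \tag{10}
$$

For each path, this holds for all $\eta$ at once. We may therefore let $\eta$ depend on the whole observation.

### Step 4. Conclusion

By Step 1 and (7), the function $\xi$ is continuous on $J$ and bounded by $CM$. Let $\omega$ be its modulus of continuity. Then $\omega\le CM$, and $\omega(\delta)\to0$ as $\delta\to0$. By (10), (5), (7) and (9),

$$
\left|\frac{\Phi(\eta)-\theta}{\varepsilon}-\xi(\theta)\right|\le\omega(\delta)+C\delta\Big(M+\frac\delta\varepsilon\Big)\qquad\text{whenever }|\eta-\theta|\le\delta. \tag{11}
$$

By (8), we may take $\eta=\bar\theta_\varepsilon$ and $\delta=C_1\varepsilon M$. This gives the inequality of Theorem 1 with

$$
R_\varepsilon=\omega(C_1\varepsilon M)+C\varepsilon M^2 .
$$

This variable does not depend on $\theta$, tends to $0$ for every path, and is at most $C(M+M^2)$. By dominated convergence, it tends to $0$ in every $L^p$. ∎

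## 3. Complement: the lower bound

In [1], efficiency is defined by (3). For completeness, we check the known fact that no estimator does better.

We use Hájek's theorem [4, §II.12] in the following form. Suppose that, for every $u$, the log-likelihood ratio of $\theta+\varepsilon u$ to $\theta$ equals $uZ-u^2I/2+o_{\mathbf P}(1)$ under $\theta$, where $Z\sim\mathcal N(0,I)$ and $I>0$. Then, for all estimators $\tilde\theta_\varepsilon$ and all $\nu>0$,

$$
\liminf_{\varepsilon\to0}\,\sup_{|\eta-\theta|\le\nu}\varepsilon^{-2}\,\mathbf E_\eta(\tilde\theta_\varepsilon-\eta)^2\ge I^{-1}.
$$

Fix $\theta\in(\alpha,\beta)$ and $u$. By Girsanov's formula [5, Chapter 7], the log-likelihood ratio is

$$
\int_0^T\Delta_\varepsilon\,dW-\frac12\int_0^T\Delta_\varepsilon^2\,dt,\qquad
\Delta_\varepsilon(t)=\frac{S(X_{t-\theta-\varepsilon u})-S(X_{t-\theta})}{\varepsilon}.
$$

On $[0,T]$, the function $X-\varepsilon W$ has derivative $S(X_{t-\theta})$. By (4), this derivative is bounded by $C(1+M)$ and converges uniformly to $S(x^\theta_{t-\theta})$. Hence $|\Delta_\varepsilon|\le C(1+|u|)(1+M)$. Since $W$ is continuous, the mean value theorem also gives

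$$
\Delta_\varepsilon(t)\to-uH_\theta(t)\mathbf 1_{\{t>\theta\}}\qquad(t\ne\theta).
$$

Dominated convergence and the Itô isometry now give the required expansion, with $Z=-\int_\theta^TH_\theta\,dW$ and $I=I(\theta)$.

## 4. Complement: the pantograph equation

The same method applies to the stochastic pantograph equation, also considered in [1]:

$$
dX_t=(aX_t+bX_{\theta t})\,dt+\varepsilon\,dW_t,\qquad X_0=x_0,\qquad 0\le t\le T .
$$

Now $\theta\in J=[\alpha,\beta]\subset(0,1)$, and we assume $b(a+b)x_0\ne0$. Let $x^\eta$ be the noiseless solution, and put

$$
H_\eta(t)=bt\,\big(ax^\eta_{\eta t}+bx^\eta_{\eta^2t}\big).
$$

Define $I$ and $\Lambda_\eta$ as before, with lower endpoint $0$ in place of $\eta$. Set

$$
\Phi(\eta)=\eta+\frac1{I(\eta)}\left[\Lambda_\eta X-\int_0^TH_\eta(t)(aX_t+bX_{\eta t})\,dt\right],\qquad
\xi(\eta)=\frac{\Lambda_\eta W}{I(\eta)} .
$$

Let $\pi$ be the projection onto $J$, and let $\tau=\varepsilon^\gamma$. Define

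$$
\eta_0=\pi\left(\frac{2\,[X_\tau-x_0-(a+b)x_0\tau]}{b(a+b)x_0\tau^2}-\frac ab\right),\qquad
\eta_1=\pi(\Phi(\eta_0)),\qquad \eta_2=\Phi(\eta_1).
$$

Apart from the projection, $\eta_0$ is the substitution estimator of [1], with a missing factor $x_0$ restored in the denominator.

**Theorem 2.** *If $\frac14<\gamma<\frac12$, then $\varepsilon^{-1}(\eta_2-\theta)-\xi(\theta)\to0$ in every $L^p$ with $p<\infty$, uniformly in $\theta\in J$. In particular, $\eta_2$ is consistent, is asymptotically normal with variance $I(\theta)^{-1}$, and satisfies (3).*

*Proof.* We have $\int_0^t|f(\eta s)|\,ds\le\alpha^{-1}\int_0^t|f|$ for $\eta\in J$. So Gronwall's inequality bounds $x^\eta$ uniformly, and the equation then bounds its first three time derivatives. Subtracting the equations gives

$$
|X_t-x^\eta_t|\le\varepsilon|W_t|+C|\eta-\theta|+C\int_0^t|X_s-x^\eta_s|\,ds .
$$

Thus (4) holds on $[0,T]$, the rest of Step 1 follows as before, and

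$$
|X_\tau-x^\theta_\tau|\le C\varepsilon\max_{t\le\tau}|W_t| .
$$

The continuous function $I$ is positive on $J$, because $H'_\eta(0)=b(a+b)x_0\neq0$.

For continuous $f$, the integral $\int_0^tbf_{us}\,ds=\frac bu\int_0^{ut}f$ is differentiable in $u$, with derivative

$$
D_t(u,f)=\frac bu\Big(tf_{ut}-\int_0^tf_{us}\,ds\Big).
$$

Hence

$$
X_t=x_0+\int_0^t(aX_s+bX_{\eta s})\,ds+(\theta-\eta)D_t(\eta,x^\eta)+\rho(t)+\varepsilon W_t,
$$

where $\rho(t)=\int_\eta^\theta[D_t(u,X)-D_t(\eta,x^\eta)]\,du$. By (4), $\rho$ satisfies (9). Since $\frac d{dt}D_t(\eta,x^\eta)=H_\eta(t)$, applying $\Lambda_\eta$ gives

$$
\Phi(\eta)-\theta=\varepsilon\xi(\eta)+\frac{\Lambda_\eta\rho}{I(\eta)} .
$$

So (11) holds, and also $|\Phi(\eta)-\theta|\le C(\varepsilon M+|\eta-\theta|^2)$.

By Taylor's formula, uniformly in $\theta$,

$$
x^\theta_\tau=x_0+(a+b)x_0\tau+\tfrac12(a+b)(a+b\theta)x_0\tau^2+O(\tau^3).
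$$

Therefore

$$
|\eta_0-\theta|\le\delta_0:=C\Big(\tau+\varepsilon\tau^{-2}\max_{t\le\tau}|W_t|\Big),\qquad
|\eta_1-\theta|\le\delta_1:=C(\varepsilon M+\delta_0^2).
$$

In every $L^p$, the norm of $\delta_0$ is $O(\varepsilon^\gamma+\varepsilon^{1-3\gamma/2})=o(\varepsilon^{1/4})$. Hence the norm of $\delta_1$ is $o(\varepsilon^{1/2})$.

Apply (11) with $\eta=\eta_1$ and $\delta=\delta_1$. The term $\omega(\delta_1)$ tends to $0$ in probability and is dominated by $CM$, so it tends to $0$ in $L^p$. The other term tends to $0$ in $L^p$ by Hölder's inequality. Neither term depends on $\theta$. ∎

**Remark.** The estimator $\eta_2$ differs from the two-step estimator of [1, Theorem 5], which is not treated here. There the intermediate estimator uses only the observations on $[0,\tau]$, with $\frac25<\gamma<\frac12$, and the argument needs its error to be $o_{\mathbf P}(\sqrt\varepsilon)$.

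No estimator based on $[0,\tau]$ has this rate locally uniformly in $\theta$. The Kullback–Leibler divergence between the laws on $[0,\tau]$ for $\theta$ and $\theta+h$, with $h>0$, is

$$
\frac{b^2}{2\varepsilon^2}\int_0^\tau\mathbf E_\theta\big(X_{(\theta+h)t}-X_{\theta t}\big)^2dt\le C\Big(\frac{h^2\tau^3}{\varepsilon^2}+h\tau^2\Big).
$$

For $h=\sqrt\varepsilon$ and $\gamma>\frac13$, this tends to $0$. By Pinsker's inequality, the two parameter values cannot be distinguished. This is why both scoring steps in Theorem 2 use the whole path.
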